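\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\tbG}{\widetilde{\mathbf{G}}}
\newcommand{\oS}{\overline{\Sigma}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Fqt}{\F_q(\!(t)\!)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

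\title{Cocompact lattices of minimal covolume on $\tilde{A}_n$ buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\geq 3$ and every prime power $q$, we determine the cocompact lattices of minimal covolume in $\PGL_d(\Fqt)$, in its type-preserving subgroup, and in $\PSL_d(\Fqt)$ and $\SL_d(\Fqt)$. They all come from the Cartwright--Steger construction, and in each group there are $\varphi(d)/2$ of them up to automorphisms. The case $d=3$ proves a conjecture of Capdeboscq, Rumynin and Thomas. We also prove a converse to their existence theorem, by classifying the lattices which are transitive on each type of vertex and have a Singer cycle in each vertex stabiliser. These results follow from a gap theorem for covolumes, which has exactly two exceptions, both in $\PGL_3(\F_4(\!(t)\!))$. The proofs combine arithmeticity with Prasad's volume formula.
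\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Fix an integer $d\geq 3$ and a power $q$ of a prime $p$. Write $K=\Fqt$ and $G=\PGL_d(K)$, and let $\Delta$ be the Bruhat--Tits building of $G$, which has type $\tilde A_{d-1}$. The vertices of $\Delta$ have types in $\Z/d$. The group $G$ rotates the types, while the image $\PSL_d(K)$ of $\SL_d(K)$ preserves them. A subgroup $\G$ of $G$ or of $\SL_d(K)$ is a cocompact lattice precisely when it has finite vertex stabilisers and finitely many orbits of vertices. For a suitable Haar measure its \emph{covolume} is
\[
\mu(\G)=\sum_{z}\frac1{|\G_z|},
\]
where $z$ runs over representatives of these orbits. We call two subgroups of $G$ \emph{equivalent} if one is carried to the other by a composition of conjugations, field automorphisms of $K$ and the inverse-transpose map. Throughout,
\[
s=\frac{q^d-1}{q-1},\qquad \delta=(d,q-1),
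\]
and $d_p$ is the largest power of $p$ dividing $d$.

Lattices of minimal covolume in $\SL_2$ over non-archimedean local fields were found by Lubotzky \cite{L} and Lubotzky--Weigel \cite{LW}, and recently in the dyadic case by Du \cite{Du}. In higher rank, Allcock--Kato \cite{AK} treated $\PGL_3(\mathbb Q_2)$ and Thilmany \cite{Th} treated $\SL_d(\mathbb R)$. For Chevalley groups over $K$, Salehi Golsefidy \cite{SG} showed, under mild restrictions, that the minimum over all lattices is attained by the group of $\F_q[t^{-1}]$--points. That lattice is not cocompact.

Cartwright, Mantero, Steger and Zappa \cite{CMSZ} for $d=3$, and Cartwright and Steger \cite{CS} in general, constructed a vertex-transitive lattice $\tG<G$ with stabilisers of order $ds$. Inside it, Capdeboscq, Rumynin and Thomas \cite[Theorem 1]{CRT} found type-preserving lattices $\G_0'<\G_0$ which are transitive on each type of vertex. Their vertex stabilisers are, respectively, a Singer cycle of $\PGL_d(q)$ and its normaliser. These authors proved that $\G_0$ has minimal covolume among the cocompact lattices of $\SL_3(K)$ when $p=2$, $\delta=1$ and $q>72$, and made a conjecture covering all $p\neq3$ with $\delta=1$. We know of no other case with $d\geq3$ in which the minimal cocompact covolume had been determined.

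Our main results are Theorems \ref{t:min}, \ref{t:gap} and \ref{t:singer} below. They hold for all $d\geq 3$ and all $q$. For each generator $\sigma$ of $\Gal(\F_{q^d}/\F_q)$, Section \ref{s:CS} describes a Cartwright--Steger lattice $\tG_\sigma$. We write $\G_\sigma$ for its type-preserving subgroup and put $\Lambda_\sigma=\G_\sigma\cap\PSL_d(K)$.

\begin{theorem}\label{t:min}
Let $\G$ be a cocompact lattice in $G$.
\begin{enumerate}
\item We have $\mu(\G)\geq 1/(ds)$, with equality if and only if $\G$ is equivalent to some $\tG_\sigma$.
\item If $\G$ is type-preserving, then $\mu(\G)\geq 1/s$, with equality if and only if $\G$ is equivalent to some $\G_\sigma$.
\item If $\G\leq\PSL_d(K)$, then $\mu(\G)\geq \delta d_p/s$, with equality if and only if $\G$ is equivalent to some $\Lambda_\sigma$.
\end{enumerate}
In each case the lattices attaining equality form exactly $\varphi(d)/2$ equivalence classes. The minimal covolume of a cocompact lattice in $\SL_d(K)$ is $d_p/s$, and it is attained exactly by the full preimages of the minimal lattices in \textup{(3)}.
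\end{theorem}

\noindent In particular the conjecture of \cite{CRT} is true, and the rival lattice $\G_1$ proposed there does not exist (Corollary \ref{c:conj}). We deduce Theorem \ref{t:min} from the following gap theorem. The lattices $\Theta_2$ and $\Theta_3$ in its statement are also constructed in Section \ref{s:CS}, and both have covolume exactly $d/s=1/7$.

\begin{theorem}\label{t:gap}
Let $\G$ be a type-preserving cocompact lattice in $G$ with $\mu(\G)\leq d/s$. Then either $\G$ is equivalent to a subgroup of some $\G_\sigma$, or $(d,q)=(3,4)$ and $\G$ is equivalent to $\Theta_2$ or $\Theta_3$.
\end{theorem}

The gap is wide enough to give a converse to \cite[Theorem 1]{CRT}. The group $\G_\sigma$ has a normal subgroup $\G'_\sigma$, with cyclic quotient of order $d$, whose vertex stabilisers are Singer cycles.

\begin{theorem}\label{t:singer}
Let $\G$ be a type-preserving lattice in $G$.
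\begin{enumerate}
\item The lattice $\G$ is transitive on each type of vertex and has an element of order $s$ in each vertex stabiliser if and only if it is equivalent to a group between $\G'_\sigma$ and $\G_\sigma$, for some $\sigma$.
\item If $\G$ is transitive on the edges of type $\{0,1\}$, then it is equivalent to a subgroup of index at most $d$ in some $\G_\sigma$, or $(d,q)=(3,4)$ and it is equivalent to $\Theta_2$.
\end{enumerate}
Moreover, $\SL_d(K)$ contains a lattice which is transitive on the edges of type $\{0,1\}$ if and only if either $\delta=1$, or $\delta=2$ and $q\equiv3\pmod 4$.
\end{theorem}

\noindent Thus, up to equivalence, the $\G'_\sigma$ and the $\G_\sigma$ are the only lattices with the properties established in \cite{CRT} for $\G'_0$ and $\G_0$. We also show that their intersections with $\PSL_d(K)$ are always transitive on each type of vertex, a point left undecided in \cite[Section 4.2.3]{CRT}. We do not treat $d=2$, or lattices in $\operatorname{Aut}(\Delta)$ which are not contained in $G$.

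The minimality argument of \cite{CRT} bounds the orders of finite subgroups. We instead use arithmeticity and Prasad's volume formula \cite{P2}, following the method of Borel and Prasad \cite{BP}. This method also underlies \cite{SG}, \cite{Th} and the study of vertex-transitive lattices in characteristic zero by Mohammadi and Salehi Golsefidy \cite{MSG}. The work lies in making the estimates sharp for every $d$ and $q$. The closest competitors are unitary groups of even degree, and we need two reciprocity laws to exclude them.

Section \ref{s:prelim} sets up the arithmetic, and Section \ref{s:CS} describes the extremal lattices. The lower bounds are proved in Section \ref{s:bounds}. Theorems \ref{t:min} and \ref{t:gap} are deduced in Section \ref{s:min}. In Section \ref{s:essert} we prove Theorem \ref{t:singer} and relate it to work of Essert and Witzel.

\section{Preliminaries}\label{s:prelim}

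\subsection{Buildings and Singer cycles}

An element $g\in G$ shifts types by the valuation of $\det g$. If $\G$ is a type-preserving lattice, then each type contributes the same amount
\[
m(\G)=\mu(\G)/d
\]
to its covolume. The link of a vertex of type $i$ is the projective space $\PG(d-1,q)$, and the neighbours of types $i\pm1$ are its $s$ points and its $s$ hyperplanes. A group of collineations has equally many orbits on points and on hyperplanes. A \emph{Singer cycle} is a conjugate of the group $\F_{q^d}^\times/\F_q^\times$ acting on the $\F_q$--space $\F_{q^d}$. It is cyclic and simply transitive on points.

For an integer $r\geq2$ we put $s_r=(r^d-1)/(r-1)$, so that $s=s_q$. When $d$ is even we write $d=2n$.

\subsection{Arithmetic lattices}\label{s:arith}

In the rest of this section, $\G$ is a type-preserving cocompact lattice in $G$. It is finitely generated, so Margulis' Arithmeticity Theorem \cite[Chapter IX]{M} applies. There are a global function field $k$, a place $v_0$, an absolutely simple adjoint $k$--group $\bG$, and identifications $k_{v_0}\cong K$ and $\bG_K\cong\PGL_d$, such that $\G$ is commensurable with the group of points of $\bG$ which are integral away from $v_0$. Since $\bG$ is adjoint, $\G\leq\bG(k)$. Since $\G$ is cocompact, $\bG$ is anisotropic over $k$ \cite{H1}. Let $\tbG$ be the simply connected cover of $\bG$, and let $Z$ be the centre of $\tbG$. There are two possibilities \cite[\S26]{KMRT}.

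\emph{Inner type.} Here $\bG(k)=A^\times/k^\times$ for a central division algebra $A$ of degree $d$ over $k$. We put $\ell=k$.

\emph{Outer type.} Here $A$ is a central simple algebra of degree $d$ over a separable quadratic extension $\ell$ of $k$. It has an involution $*$ inducing the conjugation $y\mapsto\bar y$ of $\ell/k$, and
\[
\bG(k)=\{g\in A^\times : c(g):=g^*g\in k^\times\}/\ell^\times .
\]
Note that $\Nrd(g)\overline{\Nrd(g)}=c(g)^d$.

Let $\F_{r_0}$ and $\F_r$ be the constant fields of $k$ and $\ell$. In outer type we call $\ell/k$ \emph{geometric} if $r=r_0$, and \emph{constant} if $r=r_0^2$. A place $v$ of $k$ is called split, inert or ramified according to its behaviour in $\ell$; in inner type every place is called split. We write $q_v$ for the order of the residue field of $v$, and $w$ for a chosen place of $\ell$ above $v$. All valuations have value group $\Z$. The place $v_0$ is split, so $q$ is a power of $r$.

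Let $d_v$ be the index of $A\otimes_\ell\ell_w$. It does not depend on the choice of $w$, and it equals $1$ if $v$ is not split. Put
\begin{align*}
R&=\{v : d_v>1\},\\
R'&=\{v\text{ not split} : \bG\text{ is not quasi-split over }k_v\}.
\end{align*}
Neither set contains $v_0$, and $R'$ is empty if $d$ is odd. Write $A\cong M_a(D)$ with $D$ a division algebra. The order $d/a$ of $A$ in the Brauer group is the least common multiple of the $d_v$.

\begin{lemma}\label{l:outer}
In outer type, $a\leq2$. If $d$ is even, then either $|R'|\geq a$, or $a=1$ and $|R|\geq2$.
\end{lemma}

\begin{proof}
The involution is adjoint to a hermitian form $\mathsf h$ on $D^a$, and $\mathsf h$ is anisotropic because $\bG$ is. Put $e=d/a$. The equation $\mathsf h(z,z)=0$ is a system of $e^2$ quadratic forms in $2ae^2$ variables over $k$. The field $k$ is $C_2$, so by the Lang--Nagata theorem this system has a non-zero solution if $2ae^2>4e^2$. Hence $a\leq2$.

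Let $d=2n$, and consider the discriminant algebra of $(A,*)$, a central simple $k$--algebra \cite[\S10]{KMRT}. At a split place it is Brauer equivalent to $(A\otimes\ell_w)^{\otimes n}$, so its invariant is $1/2$ if $d/d_v$ is odd and $0$ otherwise. At any other place it is equivalent to the quaternion algebra defined by $\ell_w$ and the discriminant of the local hermitian form. Its invariant there is $1/2$ if $v\in R'$ and $0$ otherwise. The invariants sum to zero, so
\[
|R'|+|\{v\in R : d/d_v\text{ is odd}\}|\quad\text{is even.}
\]
If $a=1$ the second set is non-empty, and the claim follows.

If $a=2$ the second set is empty, so it suffices to show that $R'\neq\emptyset$. Suppose that $R'=\emptyset$. Then $\mathsf h$ is everywhere locally isometric to the hyperbolic plane $\mathsf h_0$ over $D$. By the Hasse norm theorem, the class of $\mathsf h$ in $H^1(k,\U(\mathsf h_0))$ has trivial image in $k^\times/\Nm_{\ell/k}(\ell^\times)$. It therefore comes from $H^1(k,\SU(\mathsf h_0))$, which vanishes by Harder's theorem \cite{H2}. So $\mathsf h\cong\mathsf h_0$ is isotropic, a contradiction.
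\end{proof}

\subsection{Local invariants}\label{s:local}

We define a homomorphism $\kappa_v$ on $\bG(k_v)$ for each place $v$. Unless $d$ is even and $v$ is ramified, put
\[
\kappa_v(g)=w(\Nrd g)\in\Z/d .
\]
In the remaining case, use Hilbert's Theorem 90 to write $\Nrd g=c(g)^n\,y/\bar y$, and put
\[
\kappa_v(g)=w(y)+n\,v(c(g))\in\Z/2 .
\]
These values do not depend on $y$ and do not change when $g$ is multiplied by a scalar. (The $\kappa_v$ are the Kottwitz homomorphisms of $\bG$.) The kernel of $\kappa_{v_0}$ is the type-preserving subgroup of $G$.

\begin{lemma}\label{l:product}
Let $g\in\bG(k)$. The sum $\sum_v\deg(v)\kappa_v(g)$ vanishes modulo $d$ in inner type. It vanishes modulo $2$ if $d$ is even and $\ell/k$ is geometric.
\end{lemma}

\begin{proof}
The first claim holds because the divisor of $\Nrd g$ has degree zero. For the second, write $\Nrd g=c(g)^ny/\bar y$ with $y\in\ell^\times$. For split, inert and ramified $v$ alike,
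\[
\deg(v)\kappa_v(g)\equiv n\deg(v)\,v(c(g))+\sum_{w'\mid v}\deg(w')\,w'(y)\pmod 2 .
\]
Now sum over $v$.
\end{proof}

For $v\neq v_0$ the group $\G$ is bounded in $\bG(k_v)$, so it stabilises a facet $F_v$ of the building of $\bG(k_v)$. As $\G$ is finitely generated, we may take $F_v$ to be the hyperspecial vertex given by a fixed integral model, for almost all $v$. Let $P_v$ be the stabiliser of $F_v$ in $\tbG(k_v)$, which is a parahoric subgroup. Define
\begin{align*}
\Sigma&=\{g\in\tbG(k) : g\in P_v\text{ for all }v\neq v_0\},\\
\G^+&=\{g\in\bG(k) : \kappa_{v_0}(g)=0\text{ and }gF_v=F_v\text{ for all }v\neq v_0\}.
\end{align*}
Then $\G^+$ is a type-preserving cocompact lattice. It contains $\G$ and the image $\oS\cong\Sigma/Z(k)$ of $\Sigma$.

Let $\Xi_v$ be the image under $\kappa_v$ of the stabiliser of $F_v$ in $\bG(k_v)$, and put $\xi_v=|\Xi_v|$. The $\kappa_v$ combine to a homomorphism $\kappa:\G^+\to\prod_{v\neq v_0}\Xi_v$.

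Let $\overline P_v$ be the finite reductive quotient of $P_v$. Let $\overline Q_v$ be $\SL_d(q_v)$, $\SU_d(q_v)$ or $\Sp_{2\lfloor d/2\rfloor}(q_v)$, according as $v$ is split, inert or ramified. Define
\[
e_v=|\overline Q_v|_{p'}\big/|\overline P_v|_{p'},
\]
where the subscript denotes the part prime to $p$. Passing from $P_v$ to a smaller parahoric multiplies $e_v$ by the index. For almost all $v$ we have $e_v=\xi_v=1$.

\begin{lemma}\label{l:local}
Let $v\neq v_0$.
\begin{enumerate}
\item Suppose that $v$ is split, and put $e_v^0=\prod_{0<i<d,\ d_v\nmid i}(q_v^i-1)$. Then $\Xi_v$ contains the subgroup of $\Z/d$ of order $d_v$, and $e_v/\xi_v\geq e_v^0/d_v$. If $F_v$ is a vertex, then $e_v=e_v^0$. If $d_v=1$ and $F_v$ is not a vertex, then $e_v/\xi_v>d$.
\item If $v$ is not split, then $\xi_v\leq2$ and $e_v\geq\xi_v$.
\item If $v\in R'$, then $e_v\geq q_v^n-1$. If in addition $v$ is inert, then $e_v\geq(q_v^d-1)/(q_v+1)$.
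\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\bG(k_v)=\PGL_b(\mathcal D)$, where $\mathcal D$ is a division algebra of degree $d_v$ and $b=d/d_v$. An element $g$ shifts the $b$ types of vertices by $\kappa_v(g)$ modulo $b$. In a basis adapted to $F_v$, a uniformiser of $\mathcal D$ times the identity matrix stabilises $F_v$, and its image under $\kappa_v$ has order $d_v$. If $F_v$ has $j$ vertices, then $\Xi_v$ modulo this subgroup acts freely on their types. So $\xi_v\leq jd_v$.

For a vertex, $|\overline P_v|_{p'}=(q_v-1)^{-1}\prod_{i=1}^b(q_v^{id_v}-1)$, which gives $e_v=e_v^0$. For $j\geq2$, the ratio $e_v/e_v^0$ is the number of flags of $j-1$ proper non-zero subspaces, of prescribed dimensions, in a $b$--dimensional space over a finite field. There are at least $2^b-1\geq j$ choices for the smallest subspace. Now let $b=d$. If $j=2$, then $2^d-1>2d$. If $j\geq3$, there are also at least $2^{j-1}-1\geq j$ choices for the next subspace. In both cases $e_v>jd$.

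(2) and (3). The relation between $\Nrd g$ and $c(g)$ shows that $\xi_v\leq2$, and that $\xi_v=1$ if $d$ is odd. We read off the reductive quotients of the maximal parahorics from the tables in \cite{Ti}, which hold in every characteristic.

If $v$ is inert, the quotient has the type of $\mathrm S(\U_b\times\U_{d-b})$ with $0\leq b\leq d/2$, and
\[
e_v=\prod_{i=1}^b\frac{q_v^{d+1-i}-(-1)^{d+1-i}}{q_v^i-(-1)^i}.
\]
Each factor is at least $1$. For even $d$ the first factor is $(q_v^d-1)/(q_v+1)\geq q_v^n-1$.

If $v$ is ramified and $d$ is odd, the quotient has the type of $\Sp_{d-1-2b}\times\SO_{2b+1}$, and $e_v$ is a Gaussian binomial coefficient, so $e_v\geq1$. If $v$ is ramified and $d=2n$, it has the type of $\Sp_{2n-2b}\times\SO^{\pm}_{2b}$. Then $e_v=1$ for $b=0$, and
\[
e_v=\binom nb_{q_v^2}(q_v^b\pm1)\geq q_v^n-1\qquad\text{for }0<b\leq n .
\]

For even $d$, the value $b=0$ occurs only when $v\notin R'$, and it corresponds to a special vertex. This proves (3). It also proves (2) unless $F_v$ is such a special vertex, since a proper inclusion of parahorics has index at least $2$.

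The stabiliser of such a vertex in $\bG(k_v)$ is generated by the image of $P_v$ and the maximal compact subgroup of the diagonal torus. An element of that subgroup is represented by
\[
\operatorname{diag}(t_1,\dots,t_n,c\bar t_n^{-1},\dots,c\bar t_1^{-1})\quad\text{with }2w(t_i)=w(c)\text{ for all }i,
\]
and we may take $y=t_1\cdots t_n$. Then $\kappa_v$ vanishes on it, so $\xi_v=1$.
\end{proof}

\subsection{The volume formula}

Let $\chi$ be the quadratic character of $\ell/k$, taken to be trivial in inner type. We write $L(\,\cdot\,,\chi^i)$ for the primitive $L$--function, which is $\zeta_k$ when $\chi^i=1$. Let $m(\Sigma)=\sum_z1/|\Sigma_z|$, summed over the $\Sigma$--orbits of vertices of type $0$. Prasad's formula \cite[Theorem 3.7]{P2} gives
\begin{equation}\label{e:prasad}
m(\Sigma)=\prod_{i=2}^d|L(1-i,\chi^i)|\prod_{v\neq v_0}e_v .
\end{equation}
Here we have given $\SL_d(\F_q[[t]])$ volume one, and used the functional equations to absorb the discriminants, as in \cite{Gr}. We have also used that $\tbG$ has Tamagawa number one. This is due to Weil \cite{We} in inner type and to Gaitsgory and Lurie \cite{GL} in general. In inner type, \eqref{e:prasad} is essentially the mass formula of Denert and Van Geel (see \cite{WY}).

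Let $h$ be the order of the group of divisor classes of degree zero of $\ell$. Put $\epsilon=2$ if $d$ is even and $\ell/k$ is a geometric quadratic extension with no ramified place, and put $\epsilon=1$ otherwise. The next result is a version of the index estimate of Borel and Prasad \cite{BP}.

\begin{prop}\label{p:index}
We have $[\G^+:\oS]\leq\epsilon h\,|Z(k)|\,|\kappa(\G^+)|$. Consequently
\[
m(\G^+)\geq\frac{m(\Sigma)}{\epsilon h\,|\kappa(\G^+)|}.
\]
\end{prop}

\begin{proof}
Let $g$ represent an element of $\ker\kappa$. Then $\Nrd g$ has valuation divisible by $d$ at every place of $\ell$. This follows from the definition of $\kappa_v$ together with, in outer type, the relation $\Nrd(g)\overline{\Nrd(g)}=c(g)^d$. Write $d\mathfrak a$ for the divisor of $\Nrd g$. The class of $\mathfrak a$ defines a homomorphism on $\ker\kappa$, whose kernel $\G^\circ$ has index at most $h$.

Each element of $\G^\circ$ has a representative $g$ with $\Nrd g\in\F_r^\times$, unique up to $\F_r^\times$. In inner type put $\psi(g)=\Nrd g$ and $T=\F_r^\times$. In outer type put $\psi(g)=(c(g),\Nrd g)$ and
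\[
T=\{(c,u)\in\F_{r_0}^\times\times\F_r^\times : c^d=u\bar u\}.
\]
Then $\psi$ embeds $\G^\circ/\oS$ in $T/\psi(\F_r^\times)$. The kernel of $\psi$ on $\F_r^\times$ is $Z(k)$, so this quotient has order $|Z(k)|\,|T|/(r-1)$.

We have $|T|=r-1$, except when $d$ is even, $p$ is odd and $\ell/k$ is geometric. In that case $u=\pm c^n$ and $|T|=2(r-1)$. If moreover some place $v$ is ramified, then $\kappa_v(g)=0$ says that $u/c^n=y/\bar y$ with $w(y)$ even. Hence $u/c^n$ has residue $1$ at $w$, so $u=c^n$. Thus $\psi(g)$ lies in a subgroup of $T$ of order $r-1$.

The second claim follows from the first, since $m(\oS)=|Z(k)|\,m(\Sigma)$.
\end{proof}

\section{The Cartwright--Steger lattices and two relatives}\label{s:CS}

\subsection{The construction}

Let $k=\F_r(x)$ and $E=\F_{r^d}$, and let $\sigma$ generate $\Gal(E/\F_r)$. For $b\in\F_r[x]$ form the cyclic algebra
\[
D=\bigoplus_{i=0}^{d-1}E(x)\tau^i,\qquad \tau^d=b,\qquad \tau\beta=\sigma(\beta)\tau\quad(\beta\in E).
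\]
Let $v_0$ be the place given by a polynomial $\pi$. We use the following data.
\begin{itemize}
\item[(A)] $r=q$, $b=x$ and $\pi=x-1$, with $\sigma$ arbitrary.
\item[(B$_2$)] $(d,q)=(3,4)$, $r=2$, $b=x$ and $\pi=x^2+x+1$, with $\sigma$ the Frobenius map.
\item[(B$_3$)] As in (B$_2$), but with $b=x^2+x$.
\end{itemize}
Case (A) is the setting of \cite{CS} and \cite{CRT}, where $x=1+Y$, and the transitivity statement below is known in that case. We give one proof for all three cases.

The set $R$ consists of the zeros and poles of $b$, so it is $\{0,\infty\}$ or $\{0,1,\infty\}$. We have $d_v=d$ for each $v\in R$, so $D$ is a division algebra. In case (A), as $\sigma$ varies, the invariant of $D$ at $0$ runs once through the elements of order $d$ in $\mathbb Q/\Z$.

Let $\cO_v$ be the valuation ring of $k_v$. For $v\notin R$, the order $\cM_v=\bigoplus_i(E\otimes\cO_v)\tau^i$ is Azumaya, hence maximal. For $v\in R$, let $\cM_v$ be the unique maximal order of $D_v$. We identify $k_{v_0}$ with $K$, taking $t=\pi$, and $\cM_{v_0}$ with $M_d(\F_q[[t]])$. Let $z_0$ be the corresponding vertex of $\Delta$, of type $0$. Define
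\[
\tG=\{g\in D^\times : g\cM_vg^{-1}=\cM_v\text{ for all }v\neq v_0\}/k^\times .
\]
This is a cocompact lattice in $G$. Its type-preserving subgroup is the group $\G^+$ of Section \ref{s:local} for the vertices $F_v$ given by the $\cM_v$. We define $\Sigma$ accordingly. Let $H$ be the image in $\tG$ of $\{\beta\tau^i : \beta\in E^\times,\ i\in\Z\}$. It has order $ds_r$ and fixes $z_0$.

\begin{prop}\label{p:CS}
In each of the three cases the following hold.
\begin{enumerate}
\item The reduced norm maps $\tG/\oS$ isomorphically onto the subgroup of $k^\times/(k^\times)^d$ generated by $\F_r^\times$, $\pi$ and the prime factors of $b$.
\item Any family of maximal orders $(\cM'_v)_{v\neq v_0}$, with $\cM'_v=\cM_v$ for almost all $v$, is conjugate under $D^\times$ to $(\cM_v)_{v\neq v_0}$.
\item The lattice $\tG$ is transitive on the vertices of $\Delta$, and the stabiliser of $z_0$ is $H$. The lattice $\G^+$ is transitive on each type of vertex, and $\mu(\G^+)=1/s_r$.
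\end{enumerate}
\end{prop}

\begin{proof}
The maps $\Nrd:D^\times\to k^\times$ and $\Nrd:\cM_v^\times\to\cO_v^\times$ are surjective, and $\SL_1(D)$ has strong approximation away from $v_0$ \cite{P1}. These facts give the following statement. Suppose that $f\in k^\times$, that $g_v\in D_v^\times$ satisfy $v(\Nrd g_v)=v(f)$ for all $v\neq v_0$, and that $g_v=1$ for almost all $v$. Then there is $g\in D^\times$ with $\Nrd g=f$ and $g\in g_v\cM_v^\times$ for all $v\neq v_0$.

The normaliser of $\cM_v$ is $D_v^\times$ for $v\in R$, and is $k_v^\times\cM_v^\times$ otherwise. So the statement above and unique factorisation in $\F_r[x]$ give (1). For (2), write $\cM'_v=g_v\cM_vg_v^{-1}$ for $v\notin R$. Since $\infty\in R$, some $f$ has the required valuations at these places. The $g_v$ for $v\in R$ can then be chosen to match $f$.

For (3), put $\Pi=\prod_{i=1}^{d-1}(r^i-1)$. Since $\zeta_k(1-i)=1/((r^{i-1}-1)(r^i-1))$, formula \eqref{e:prasad} gives $m(\Sigma)=\Pi^{|R|-2}/s_r$. By (1), $[\G^+:\oS]=|Z(k)|\,d^{|R|-1}$. As $\Pi=3=d$ in case (B$_3$), we obtain in all cases
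\[
m(\G^+)=\frac1{ds_r}\Big(\frac\Pi d\Big)^{|R|-2}=\frac1{|H|}.
\]

The finite group $\Sigma_{z_0}$ spans over $\F_r$ a finite division ring, that is, a finite field. This field contains the $s_r>r^{d-1}$ elements of norm one in $E$, so it contains $E$. It equals $E$, because $E(x)$ is a maximal subfield of $D$. Hence $\tG_{z_0}$ normalises $E$, and each of its elements is represented by $y\tau^i$ with $y\in E(x)^\times$ of finite order modulo $k^\times$. Then $\sigma(y)/y$ is a root of unity, so it lies in $E$. It has norm one, so Hilbert's Theorem 90 gives $y\in E^\times k^\times$. Thus $\tG_{z_0}=H$.

The orbit of $z_0$ therefore accounts for the whole of $m(\G^+)$, so $\G^+$ is transitive on the vertices of type $0$. Finally, by (1), $\tG$ contains an element of reduced norm $\pi$. This element normalises $\G^+$ and shifts types by one.
\end{proof}

\subsection{The lattices in case (A)}\label{s:caseA}

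Here we write $\tG_\sigma$ and $\G_\sigma$ for $\tG$ and $\G^+$. Their covolumes are $1/(ds)$ and $1/s$. The quotient $\cM_{v_0}/t\cM_{v_0}$ is $\End_{\F_q}(E)$, with $\beta\tau^i$ acting as $y\mapsto\beta\sigma^i(y)$. So $H$ acts faithfully on the link of $z_0$, as the normaliser of the Singer cycle $S=E^\times/\F_q^\times$. We have
\begin{equation}\label{e:nrd}
\Nrd(\beta\tau^i)=(-1)^{(d-1)i}\Nm_{E/\F_q}(\beta)\,x^i .
\end{equation}
Let $\G'_\sigma$ be the subgroup of $\G_\sigma$ consisting of elements with reduced norm in $\F_q^\times(k^\times)^d$. It has cyclic quotient of order $d$, and $\G'_\sigma\cap H=S$. Put $\Lambda_\sigma=\G_\sigma\cap\PSL_d(K)$ and $\Lambda'_\sigma=\G'_\sigma\cap\PSL_d(K)$.

\begin{corollary}\label{c:PSL}
The lattices $\G'_\sigma$, $\Lambda_\sigma$ and $\Lambda'_\sigma$ are normal in $\tG_\sigma$ and transitive on each type of vertex. Moreover $\mu(\Lambda_\sigma)=\delta d_p/s$.
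\end{corollary}

\begin{proof}
All three contain $\oS$, and $\tG_\sigma/\oS$ is abelian, so they are normal. By Proposition \ref{p:CS}(1) and \eqref{e:nrd}, $\G_\sigma=\oS H$. Hence $\oS$ is transitive on the vertices of type $0$, and so, being normal in $\tG_\sigma$, on each type.

The index $[\G_\sigma:\Lambda_\sigma]$ is the order of the subgroup of $K^\times/(K^\times)^d$ generated by $\F_q^\times$ and $x=1+t$. The group $1+t\F_q[[t]]$ is a torsion-free pro--$p$ group in which $1+t$ is not a $p$th power. So this order is $\delta d_p$.
\end{proof}

\subsection{The lattices in cases (B$_2$) and (B$_3$)}

In case (B$_j$) we write $\Theta_j$ for $\G^+$. It has covolume $1/7$, and its vertex stabilisers are non-abelian of order $21$.

\begin{lemma}\label{l:theta}
Neither $\Theta_2$ nor $\Theta_3$ is contained in $\PSL_3(K)$. The lattice $\Theta_2$ is simply transitive on the edges of each type, while $\Theta_3$ is not transitive on the edges of any type.
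\end{lemma}

\begin{proof}
Both groups contain an element of reduced norm $x$, and the residue of $x$ at $v_0$ is not a cube in $\F_4$. This proves the first claim.

Consider the action of $H$ on the $21$ points of $\PG(2,4)$. Elements of order $7$ have no fixed point, and elements of order $3$ are conjugate to $\tau^{\pm1}$. Since $\tau^3=b$, the element $\tau$ fixes a point if and only if the residue of $b$ is a cube in $\F_4$. This fails for $b=x$ and holds for $b=x^2+x$. So $H$ is simply transitive on points in case (B$_2$), and is intransitive in case (B$_3$). Conjugation by $\tG$ transfers this conclusion to every vertex.
\end{proof}

\section{Lower bounds for covolumes}\label{s:bounds}

We return to an arbitrary type-preserving cocompact lattice $\G$, with the notation of Section \ref{s:prelim}.

\subsection{Estimates common to both types}

Put
\[
\Pi=\prod_{i=1}^{d-1}(r^i-1),\qquad \rho=\frac{(r-1)(r^{d-1}-1)}d .
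\]
Then $\rho\geq1$, and $\rho>d$ if $r\geq3$. Let $J=1$ if $q_v=r$ for all $v\in R$. Otherwise let $J=(r+1)(r^{d-1}+1)$, so that $J>d^2$. If $q>r$, then
\begin{equation}\label{e:subfield}
\frac s{s_r}\geq\frac{r^d+1}{r+1}\geq d,
\end{equation}
and $s/s_r=d$ only for $(d,r,q)=(3,2,4)$.

\begin{lemma}\label{l:R}
We have
\[
\prod_{v\in R}\frac{e_v}{\xi_v}\geq
\begin{cases}
J\rho^{|R|-2}\,\Pi^2/d^2&\text{in inner type,}\\
J\rho^{|R|-1}\,\Pi/d&\text{in outer type with }a=1,\\
J\rho^{|R|-1}\,\Pi/(n(r^n-1))&\text{in outer type with }a=2.
\end{cases}
\]
\end{lemma}

\begin{proof}
For $0<i<d$, let $N_i$ be the number of $v\in R$ with $d_v\nmid i$. Then $N_1=N_{d-1}=|R|$. For $v\in R$, the number $q_v$ is a power of $r$, and $e_v^0$ contains the factors $q_v-1$ and $q_v^{d-1}-1$. So Lemma \ref{l:local}(1) shows that the product is at least
\[
J\prod_{i=1}^{d-1}(r^i-1)^{N_i}\Big/\prod_{v\in R}d_v .
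\]
The condition $d_v\nmid i$ says that $A^{\otimes i}$ has non-zero invariant at $w$. Hence $N_i\geq1$ unless $d/a$ divides $i$. In inner type $N_i\geq2$ for all $i$, because the invariants sum to zero. Finally $d_v\leq d/a$ for all $v$.
\end{proof}

We next estimate the $L$--values. Let $L_+(u)$ be the numerator of $\zeta_k$, and $L_-(u)$ that of $L(\,\cdot\,,\chi)$, in the usual variable $u$. The denominator of $\zeta_k$ is $(1-u)(1-r_0u)$. In inner type, $L_-=L_+$ and $h=L_+(1)$. In outer type, $h=L_+(1)L_-(1)$. If $\ell/k$ is constant, then $L_-(u)=L_+(-u)$ and the denominator of $L(\,\cdot\,,\chi)$ is $(1+u)(1+r_0u)$. If $\ell/k$ is geometric, that denominator is $1$, and $\deg L_++\deg L_-$ is twice the genus of $\ell$. Define
\[
B=\frac1{\epsilon h}\prod_{\substack{2\leq i\leq d\\ i\text{ even}}}|L_+(r_0^{i-1})|\prod_{\substack{2\leq i\leq d\\ i\text{ odd}}}|L_-(r_0^{i-1})| .
\]
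Formula \eqref{e:prasad} and Proposition \ref{p:index} now give
\begin{equation}\label{e:main}
m(\G)\geq m(\G^+)\geq BW\,\frac{\prod_{v\neq v_0}e_v}{|\kappa(\G^+)|}\geq BW\prod_{v\neq v_0}\frac{e_v}{\xi_v},
\end{equation}
where the denominators contribute
\[
W=\begin{cases}
1/(s_r\Pi^2)&\text{in inner type,}\\
(r_0+1)/\big((r_0^d-(-1)^d)\Pi\big)&\text{if $\ell/k$ is constant,}\\
1/\Pi&\text{if $\ell/k$ is geometric and $d$ is odd,}\\
1/\big((r^d-1)\Pi\big)&\text{if $\ell/k$ is geometric and $d$ is even.}
\end{cases}
\]
By Lemma \ref{l:local}, $e_v/\xi_v\geq1$ for every $v\notin R$ with $v\neq v_0$.

\begin{lemma}\label{l:B}
We always have $B\geq1$. If $\ell$ has positive genus, then $B>d$ in inner type, and $B>4$ when $\ell/k$ is geometric and $d\geq4$.
\end{lemma}

\begin{proof}
By Weil's theorem, $L_\pm(u)$ is an integer polynomial which is a product of an even number of factors $1-\alpha u$ with $|\alpha|=\sqrt{r_0}$. For real $y\geq2$, the quotient
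\[
\frac{|1-\alpha y|^2}{|1-\alpha|^2}=\frac{1+r_0y^2-2y\operatorname{Re}\alpha}{1+r_0-2\operatorname{Re}\alpha}
\]
increases with $\operatorname{Re}\alpha$, because $1+r_0y^2-y(1+r_0)=(y-1)(r_0y-1)>0$. Hence
\[
\frac{|1-\alpha y|}{|1-\alpha|}\geq\frac{1+y\sqrt{r_0}}{1+\sqrt{r_0}}>\frac y2 .
\]
It follows that $|L_\pm(y)|\geq|L_\pm(1)|\geq1$, and that $|L_\pm(y)|>(y/2)^2|L_\pm(1)|$ if $L_\pm$ is not constant. In particular $B\geq1/\epsilon$.

In inner type with positive genus, the factor $i=d$ gives $B>(r^{d-1}/2)^2\geq4^{d-2}>d$. Now let $\ell/k$ be geometric and $d\geq4$. If $k$ has positive genus, which is always so when $\epsilon=2$, the factor $i=4$ gives $B>(r^3/2)^2/2\geq8$. If $k$ has genus zero and $\ell$ does not, then $\epsilon=1$ and the factor $i=3$ gives $B>(r^2/2)^2\geq4$.
\end{proof}

\subsection{Lattices of inner type}

\begin{prop}\label{p:inner}
Suppose that $\G$ has inner type and $m(\G)\leq1/s$. Then $k$ is a rational function field, every place in $R$ has degree one, and $F_v$ is a vertex for all $v\notin R\cup\{v_0\}$. Moreover, either $r=q$ and $|R|=2$, or $(d,r,q)=(3,2,4)$ and $\G=\G^+$.
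\end{prop}

\begin{proof}
If $J=1$, the map $\prod_{v\neq v_0}\Xi_v\to\Z/d$ given by $(a_v)\mapsto\sum\deg(v)a_v$ is surjective. Indeed, the places in $R$ then have degree one, and by Lemma \ref{l:local}(1) their groups $\Xi_v$ generate $\Z/d$. By Lemma \ref{l:product}, $\kappa(\G^+)$ lies in the kernel of this map, so $|\kappa(\G^+)|\leq d^{-1}\prod\xi_v$.

Put $J'=1$ if $J=1$, and $J'=J/d>d$ otherwise. In both cases \eqref{e:main} and Lemma \ref{l:R} give
\[
d\geq ds\,m(\G)\geq[\G^+:\G]\cdot\frac s{s_r}\cdot B\cdot J'\cdot\rho^{|R|-2}\prod_{v\notin R\cup\{v_0\}}\frac{e_v}{\xi_v}.
\]
Every factor on the right is at least $1$, so none exceeds $d$. By Lemma \ref{l:B}, $k$ has genus zero, and hence is rational. We must have $J=1$. By Lemma \ref{l:local}(1), $F_v$ is a vertex for $v\notin R\cup\{v_0\}$.

If $q>r$, then \eqref{e:subfield} forces $(d,r,q)=(3,2,4)$ and $\G=\G^+$. If $q=r$, then $R\cup\{v_0\}$ consists of places of degree one, so $|R|\leq r$. Thus $|R|\geq3$ would give $r\geq3$ and $\rho>d$, which is impossible. Hence $|R|=2$.
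\end{proof}

\subsection{Lattices of outer type}

\begin{prop}\label{p:outer}
If $\G$ has outer type, then $m(\G)>1/s$.
\end{prop}

\begin{proof}
We apply \eqref{e:main} and Lemma \ref{l:R} in three cases.

\emph{Case 1: $\ell/k$ is constant.} If $a=1$, then
\[
s\,m(\G)\geq\frac{s_rW\Pi}d=\frac{r_0^d+(-1)^d}{d(r_0-1)}\geq\frac{s_{r_0}}d>1 .
\]
If $a=2$, then by Lemma \ref{l:outer} the set $R'$ contains two places, and they are inert. Using Lemma \ref{l:local} and $r^n=r_0^d$, we obtain
\[
m(\G)\geq\frac{W\Pi}{n(r_0^d-1)}\Big(\frac{r_0^d-1}{2(r_0+1)}\Big)^2=\frac1{2d(r_0+1)} .
\]
This suffices, because $s>r_0^{2d-2}>4^{d-2}(r_0+1)\geq2d(r_0+1)$.

\emph{Case 2: $\ell/k$ is geometric and $d$ is odd.} Here $a=1$, and $m(\G)\geq W\Pi/d=1/d>1/s$.

\emph{Case 3: $\ell/k$ is geometric and $d=2n\geq4$.} Put $C=BJs/s_r\geq1$. If $C\leq4$, then Lemma \ref{l:B} and \eqref{e:subfield} show that $\ell$ has genus zero, that $q=r$ and that $J=1$. The field $\ell$ then has exactly $q+1$ places of degree one. Four of them lie over $v_0$ and over a place of the non-empty set $R$. So $C\leq4$ implies $q=r\geq3$.

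Suppose first that $a=1$ and $|R|\geq2$. Then
\[
s\,m(\G)\geq\frac{C\rho}{d(r-1)}=\frac{C(r^{d-1}-1)}{d^2}.
\]
This exceeds $1$ both when $C>4$ and when $r\geq3$, since $4(2^{d-1}-1)>d^2$ and $3^{d-1}-1>d^2$.

Otherwise $|R'|\geq a$, by Lemma \ref{l:outer}. Choose $a$ places in $R'$, and use at each of them the bound $e_v/\xi_v\geq(r^n-1)/2$ from Lemma \ref{l:local}. For $a=1$ and for $a=2$ the result is the same:
\begin{equation}\label{e:close}
s\,m(\G)\geq\frac C{4n}\cdot\frac{r^n-1}{r-1}.
\end{equation}
If $C>4$ we are done. So assume that $C\leq4$, and hence that $q=r\geq3$. Then $(q^n-1)/(q-1)\geq2n$, with strict inequality if $q\geq4$. The right side of \eqref{e:close} is therefore at least $1/2$, and exceeds $1/2$ if $q\geq4$. Let $v_1$ be one of the chosen places in $R'$.

If $v_1$ is inert or has degree at least two, then Lemma \ref{l:local}(3) gives
\[
e_{v_1}\geq\frac{q^d-1}{q+1}>2(q^n-1).
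\]
This improves \eqref{e:close} by a factor greater than $2$, as required.

If $v_1$ is ramified of degree one, then it provides a fifth place of degree one in $\ell$, so $q\geq4$. By Lemma \ref{l:product}, the value of $\kappa_{v_1}$ on an element of $\G^+$ is determined by the values of the other $\kappa_v$. Hence $|\kappa(\G^+)|\leq\prod_{v\neq v_0,v_1}\xi_v$. We may therefore use $e_{v_1}\geq q^n-1$ in \eqref{e:main} in place of $e_{v_1}/\xi_{v_1}\geq(q^n-1)/2$. This doubles the right side of \eqref{e:close}, and again $s\,m(\G)>1$.
\end{proof}

\section{Minimality of covolumes}\label{s:min}

\begin{proof}[Proof of Theorem \ref{t:gap}]
The hypothesis says that $m(\G)\leq1/s$. By Proposition \ref{p:outer}, $\G$ has inner type, so Proposition \ref{p:inner} applies.

Suppose that $r=q$ and $|R|=2$. Choose a generator $x$ of $k$ so that $R=\{0,\infty\}$ and $v_0$ is the place $x=1$. The two non-zero invariants of $A$ are opposite and have order $d$. A central simple algebra is determined by its degree and its invariants, so $A$ is one of the algebras in case (A).

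Suppose instead that $(d,r,q)=(3,2,4)$. Then $v_0$ is the only place of degree two of $k=\F_2(x)$, and $R$ consists of two or all three of the places of degree one. If $|R|=3$, the three invariants are equal. After changing the generator $x$, and replacing $A$ by its opposite if necessary, $A$ is the algebra in case (B$_2$) or (B$_3$).

In either case every $F_v$ is a vertex, since the building at a place of $R$ is a point. So the $F_v$ correspond to a family of maximal orders. By Proposition \ref{p:CS}(2), $\G^+$ is conjugate in $\bG(k)$ to $\G_\sigma$, $\Theta_2$ or $\Theta_3$. Our identification of $\bG(k_{v_0})$ with $G$ differs from that of Section \ref{s:CS} by a field automorphism, a conjugation and possibly the inverse-transpose map. As $\G\leq\G^+$, with equality in the exceptional case, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:min}]
The covolumes of $\tG_\sigma$, $\G_\sigma$ and $\Lambda_\sigma$ were computed in Section \ref{s:caseA}.

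(2) Suppose that $\mu(\G)\leq1/s$. By Theorem \ref{t:gap} we may assume that $\G\leq\G_\sigma$. Comparing covolumes gives $\G=\G_\sigma$.

(3) Suppose that $\G\leq\PSL_d(K)$ and $\mu(\G)\leq\delta d_p/s$. Since $\delta$ is prime to $p$, we have $\delta d_p\leq d$, so Theorem \ref{t:gap} applies. Equivalences preserve $\PSL_d(K)$, so Lemma \ref{l:theta} excludes $\Theta_2$ and $\Theta_3$. We may thus assume that $\G\leq\Lambda_\sigma$, and then $\G=\Lambda_\sigma$.

(1) The type-preserving subgroup of $\G$ is normal of index at most $d$, so the inequality follows from (2). If equality holds, we may assume that this subgroup is $\G_\sigma$. The normaliser of $\G_\sigma$ in $G$ is discrete, because $\G_\sigma$ is discrete, finitely generated and Zariski dense. It contains $\tG_\sigma$, so by the inequality just proved it equals $\tG_\sigma$. Hence $\G\leq\tG_\sigma$, and the two groups are equal.

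We now count equivalence classes. The substitution $x\mapsto x^{-1}$, $\tau\mapsto\tau^{-1}$ is a ring isomorphism between the algebras for $\sigma$ and $\sigma^{-1}$. It fixes $v_0$ and respects the maximal orders, so the corresponding lattices are equivalent. Conversely, suppose that lattices for $\sigma$ and $\sigma'$ are equivalent. By Lubotzky, Samuels and Vishne \cite[Section 3]{LSV}, the two division algebras are then isomorphic or anti-isomorphic as rings, and so have the same local invariants up to order and sign. This forces $\sigma'=\sigma^{\pm1}$. There are thus $\varphi(d)/2$ classes.

Finally, the centre of $\SL_d(K)$ has order $\delta$. The covolume of a cocompact lattice in $\SL_d(K)$ is the covolume of its image in $\PSL_d(K)$, divided by the order of its intersection with the centre. So the last statement follows from (3).
\end{proof}

For $d=3$, $p\neq3$ and $\delta=1$, it is conjectured in \cite[Section 6.2]{CRT} that the minimal cocompact covolume in $\SL_3(K)$ is attained either by $\G_0$ or by a hypothetical lattice $\G_1$. The latter would be transitive on each type of vertex, with stabilisers isomorphic to the normaliser of a split torus in $\PSL_3(q)$. Its existence for $p\geq5$ is posed there as a question.

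\begin{corollary}\label{c:conj}
For every $q$, the cocompact lattice of minimal covolume in $\SL_3(K)$ is unique up to automorphisms. Its covolume is $1/(q^2+q+1)$ if $p\neq3$, and $3/(q^2+q+1)$ if $p=3$. When $\delta=1$ this lattice is $\G_0$ for $p\neq3$ and $\G'_0$ for $p=3$. The lattice $\G_1$ does not exist for any $p\geq5$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{t:min} with $d=3$. By \cite[Section 6.2]{CRT}, in the stated cases $\G_0$ and $\G'_0$ lie in $\SL_3(K)$ and have the minimal covolume. The lattice $\G_1$ would have covolume $1/(2(q-1)^2)$, which is less than $1/(q^2+q+1)$ for $q\geq5$.
\end{proof}

\section{Singer cycles and the work of Essert and Witzel}\label{s:essert}

\begin{proof}[Proof of Theorem \ref{t:singer}]
(1) The groups between $\G'_\sigma$ and $\G_\sigma$ have the stated properties, by Section \ref{s:caseA}. Conversely, let $\G$ have these properties. Then $\G$ is cocompact and $m(\G)\leq1/s$. The vertex stabilisers of $\Theta_2$ and $\Theta_3$ have no element of order $21$, so by Theorem \ref{t:gap} we may assume that $\G\leq\G_\sigma$.

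Suppose that an element of $H$ has order $e>1$ modulo $S$. Its $e$th power is represented by an element of $\F_{q^{d/e}}^\times$, so its order is at most $e(q^{d/e}-1)/(q-1)<s$. Hence $S$ is the only cyclic subgroup of order $s$ in $H$. It follows that $\G$ contains the stabiliser $S_z$ in $\G'_\sigma$ of every vertex $z$.

If $z$ has type $1$, then $S_z$ is transitive on the neighbours of $z$ of type $0$. The graph spanned by the vertices of types $0$ and $1$ is connected. So the $S_z$ generate a subgroup of $\G'_\sigma$ which is transitive on the vertices of type $0$ and contains $S_{z_0}$. This subgroup is therefore $\G'_\sigma$, and $\G'_\sigma\leq\G$.

(2) Here $\G$ is transitive on the vertices of type $0$, so it is cocompact. The stabiliser of such a vertex has an orbit of size $s$, so $m(\G)\leq1/s$. Now apply Theorem \ref{t:gap} and Lemma \ref{l:theta}.

For the last statement we may work in $\PSL_d(K)$. By (2) and Lemma \ref{l:theta}, a lattice of the required kind is equivalent to a subgroup of some $\Lambda_\sigma$. By Corollary \ref{c:PSL}, such a lattice therefore exists if and only if, for some $\sigma$, the group $H\cap\PSL_d(K)$ is transitive on the points of $\PG(d-1,q)$.

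By \eqref{e:nrd}, $\beta\tau^i$ lies in $\PSL_d(K)$ if and only if $d_p$ divides $i$ and $(-1)^{(d-1)i}\Nm_{E/\F_q}(\beta)$ is a $d$th power in $\F_q$. This element sends the point $\F_q$ of $E$ to the point $\F_q\beta$. The norm is surjective, so transitivity holds exactly when $(-1)^{(d-1)d_p}$ generates $\F_q^\times/(\F_q^\times)^d$. That group has order $\delta$. So the condition is that $\delta=1$, or that $\delta=2$ and $-1$ is not a square in $\F_q$.
\end{proof}

Essert \cite{E} constructed type-preserving lattices which are simply transitive on each type of panel in some, possibly exotic, $\tilde A_2$--building. Witzel \cite{Wi} calls these \emph{Singer lattices}, and \emph{Singer cyclic lattices} when the vertex stabilisers are cyclic. He showed that the number of Singer cyclic lattices grows super-exponentially with $q$. He also showed, with computer assistance, that for each $q\leq5$ exactly one of them is arithmetic. Theorem \ref{t:singer} and Lemma \ref{l:theta} give the following for all $q$.

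\begin{corollary}
Let $d=3$.
\begin{enumerate}
\item Up to equivalence, $\G'_\sigma$ is the only Singer cyclic lattice in $\PGL_3(K)$.
\item Every Singer lattice in $\PGL_3(K)$ is equivalent to a subgroup of index three in $\G_\sigma$, with the single exception of $\Theta_2$ when $q=4$.
\item The group $\SL_3(K)$ contains a lattice which is transitive on the panels of one type if and only if $3$ does not divide $q-1$.
\end{enumerate}
\end{corollary}

\noindent In (3), existence was proved in \cite[Section 7]{CRT}, and non-existence was proved there for sufficiently large $q$.

\end{document}
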